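# On the Chow ring of a K3 surface over an arbitrary field

Claude

*Autonomous unpublished manuscript*

## Introduction

The ring structure of the Chow ring of a K3 surface $X$ over a field $k$ amounts to the intersection product
$$\operatorname{Pic}(X)\otimes \operatorname{Pic}(X)\longrightarrow CH_0(X).$$
Let $R(X)$ be its image and $T(X)\subset R(X)$ the subgroup of classes of degree $0$, so that $R(X)\cong \mathbf Z\oplus T(X)$.

For $k=\mathbf C$, Beauville [B] proved that $T(X)=0$, by writing divisors as combinations of rational curves. His theorem has been extended to the class $c_2(X)$ [BV], to spherical objects [H], to Hilbert schemes [MN] and to twisted surfaces [LL], always over $\mathbf C$. Over a general field the rational curves are defined only over an extension of uncontrolled degree, so the argument shows that $T(X)$ is finite but gives no bound independent of $X$. Integral questions over such fields have been considered recently by Ma [Ma], who computes the index of the generic polarized K3 surface. We find the optimal form of Beauville's theorem when no hypothesis is made on the field:

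**Theorem.–** *For every K3 surface $X$ over any field, $12\,T(X)=0$: the image of the intersection product is the sum of an infinite cyclic group and a finite group killed by $12$. No smaller positive integer has this property, even for $k=\mathbf Q$.*

The proof uses no rational curves. It rests on a $p$-adic continuity statement: a $p$-adic limit of spherical bundles (of a suitable kind) which has rank $1$ has $c_2=0$, as a line bundle would (Proposition 1). Optimality comes from two elliptic surfaces (Proposition 2). We also show that $T(X)=0$ when the Picard lattice is large enough (Proposition 3).

## Proofs

Chow groups have integral coefficients. We put $\Lambda=\operatorname{Pic}(X)$; this is a nondegenerate even lattice, contained in $\operatorname{Pic}(\bar X)$, where $\bar X=X_{\bar k}$. We write $D\cdot E$ for the product in $CH_0(X)$, $(D.E)$ for its degree, and $d(D)=\frac12(D.D)$. If $\Lambda$ has rank $1$ then $T(X)=0$, so we assume $\operatorname{rk}\Lambda\ge2$.

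The *divisibility* of a nonzero class is the largest integer dividing it in $\operatorname{Pic}(\bar X)$. We denote by $\varepsilon$ the largest integer such that $\Lambda\subset\varepsilon \operatorname{Pic}(\bar X)$. For a prime $p$, possibly the characteristic of $k$, a subscript $p$ means $\otimes\,\mathbf Z_p$.

Let $\Gamma$ be the subring of the truncated symmetric algebra $\mathbf Q\oplus\Lambda_{\mathbf Q}\oplus \mathsf S^2\Lambda_{\mathbf Q}$ spanned by the elements $e^D=(1,D,\frac12D^2)$, $D\in\Lambda$. It is a free $\mathbf Z$-module of finite rank. For $x=(\operatorname{rk},c_1,\operatorname{ch}_2)$ in $\Gamma$ or $\Gamma_p$ we put
$$\chi(x)=2\operatorname{rk}+\deg \operatorname{ch}_2,\qquad \tau(x)=\chi(x)-\operatorname{rk},\qquad c_2(x)=\tfrac12c_1^2-\operatorname{ch}_2 .$$
Then $c_2(x)$ lies in $\mathsf S^2\Lambda$, resp. $\mathsf S^2\Lambda_p$. A vector bundle $V$ *has class* $x\in\Gamma$ if $x=\sum n_ie^{D_i}$ and $[V]=\sum n_i[\mathcal O(D_i)]$ in $K_0(X)$ for some $n_i,D_i$. Its Chern classes are then the images of those of $x$.

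The involution $\sigma(x)=\chi(x)-x$ fixes $1$ and exchanges $\operatorname{rk}$ and $\tau$. Let $S\subset\Gamma_p$ be the closure of the orbit of $1$ under the group generated by $\sigma$ and the twists $x\mapsto xe^D$, $D\in\Lambda_p$. These operations preserve the relation
$$\operatorname{rk}(x)\,\tau(x)=d(c_1(x))+1,\tag{1}$$
which therefore holds on $S$. The main point is the following.

**Proposition 1.–** *Assume $\varepsilon\le2$. If $y\in S$ has rank $1$, the image of $c_2(y)$ in $R(X)_p$ is zero.*

We first deduce the bound in the Theorem from it.

**Lemma 1.–** *Assume $\varepsilon\le 2$. Let $L,E$ be orthogonal elements of $\Lambda_p$. The following relations hold in $R(X)_p$.*

a) *If $d(L)=-1$, then $L\cdot E=0$.*

b) *If $d=d(L+E)\ne-1$ and $E'=2E/(d+1)$ lies in $\Lambda_p$, then $(d+2)\,L\cdot E'=0$.*

c) *If $p=2$, and $d(L),d(E)$ are divisible by $4$ and not both zero, then $2\,L\cdot E=0$.*

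*Proof*: Let $A,D\in\Lambda_p$ satisfy $(A.D)+(d(A)+1)\,d(D)=0$, and put $n=d(A)+2$. The element
$$x=\sigma(e^{-A})e^D=ne^D-e^{D-A}$$
of $S$ has rank $n-1$ and $\chi(x)=n$. Thus $\sigma(x)$ has rank $1$. Its total Chern class is $(1+D-A)(1+D)^{-n}$, so Proposition 1 gives
$$n\,A\cdot D+\binom n2 D^2=0 .$$
Taking $(A,D)=(L,E)$ gives a), and taking $(A,D)=(L+E,-E')$ gives b).

For c), we may assume that $a=d(L)$ divides $d(E)$ in $\mathbf Z_2$; then $a\neq0$. Let $(u,0,g)\in S$ with $u$ a unit, and let $D\in\Lambda_2$ with $4\mid d(D)$. Put $v=(1+d(D))/u$. Twist by $D/u$, apply $\sigma$, and twist by $D/v$. Using (1), we get
$$(v,\,0,\,-g-\lambda D^2)\in S,\qquad \lambda=\frac{u+v}{2uv}.$$
Here $\lambda$ is a unit, because $uv\equiv1 \pmod 4$.

Now suppose that $a\mid d(D)$. Starting from $1$, perform this operation with $D$, and then $n$ times the pair of operations with $0$ and $L$. We obtain elements
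$$\big((1+d(D))(1+a)^n,\ 0,\ -\lambda D^2+\mu_nL^2\big)\in S,\qquad \mu_n\in\mathbf Z_2,$$
where $\lambda$ is a fixed unit. The powers of $1+a$ are dense in $1+a\mathbf Z_2$, so by compactness $S$ contains an element $(1,0,-\lambda D^2+\mu L^2)$. By Proposition 1, $D^2\in\mathbf Z_2L^2$ in $R(X)_2$.

Applying this to $D=E$ and $D=L+E$ shows that $2L\cdot E$ is a multiple of $L^2$. Having degree $0$, it vanishes. ∎

*Proof that $12\,T(X)=0$*: Choose bases $(D_i)$ and $(E_j)$ of $\Lambda$ with $(D_i.E_j)=m_i\delta_{ij}$ and $m_1\mid m_i$. The kernel of the degree map on $\Lambda\otimes\Lambda$ is generated by the $D_i\otimes E_j$ for $i\ne j$ and the $(D_1+D_i)\otimes(E_i-\frac{m_i}{m_1}E_1)$ for $i>1$. So it is enough to prove that $12\,L\cdot E=0$ for nonzero orthogonal classes $L,E\in\Lambda$.

We first reduce to the case $\varepsilon\le2$. Let $\tilde\Lambda$ be the saturation of $\Lambda$ in $\operatorname{Pic}(\bar X)$. As the Picard scheme is étale, the elements of $\tilde\Lambda$ are rational points of it, and there is an exact sequence
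$$0\to\Lambda\to\tilde\Lambda\xrightarrow{\ \beta\ }\operatorname{Br}(k).$$
The cohomology spaces of $M\in\tilde\Lambda$ are $\beta(M)$-twisted vector spaces, so the index of $\beta(M)$ divides $\chi(M)=d(M)+2$ (compare [Ma, 2.1]).

Let $q$ be an odd prime. By the identity $d(M+M')+d(M-M')=2d(M)+2d(M')$, the form $d$ is not constantly equal to $-2$ on the nonzero vectors of $\tilde\Lambda/q\tilde\Lambda$. Hence some $\chi(M)M\in\Lambda$ is not divisible by $q$. So $\varepsilon$ is a power of $2$.

Suppose that $E\in4\tilde\Lambda$, and put $E_1=E/2$. Then $2\beta(E_1)=0$ and $\chi(E_1)\equiv2\pmod4$, so $\beta(E_1)$ has index $1$ or $2$. In the first case $E_1\in\Lambda$. In the second, $E_1$ is defined over a quadratic extension $k'$, and $L\cdot E$ is the direct image of $L\cdot E_1\in CH_0(X_{k'})$. In both cases it is enough to treat $(L,E_1)$. By induction we may therefore assume $E\notin4\tilde\Lambda$, which forces $\varepsilon\le2$.

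It remains to show that $12\,L\cdot E=0$ in $R(X)_p$ for each $p$. We are free to multiply $L$ and $E$ by $p$-adic units, and to exchange them. Put $d=d(L)+d(E)$.

*Case $p\ge5$.* After multiplying $L$ and $E$ by a suitable common unit, $d\not\equiv-1,-2 \pmod p$. Then b) gives $L\cdot E=0$.

*Case $p=3$.* If $d(L)\equiv-1\pmod 3$ we rescale so that $d(L)=-1$ and apply a). So assume that $d(L)$ and $d(E)$ are $\equiv 0$ or $1 \pmod 3$.

- If $d\equiv0$, b) gives $L\cdot E=0$.
- If $d\equiv1$, we rescale so that $d=1$, and b) gives $3L\cdot E=0$.
- If $d(L)\equiv d(E)\equiv1$, we rescale so that $d(L)=1$ and $d(E)=-2$. Then $d(L\pm E)=-1$, and $L\pm E$ is orthogonal to $2L\pm E$. By a), $2L^2+E^2\pm3L\cdot E=0$, hence $3L\cdot E=0$.

*Case $p=2$.*

- If $d(L)\equiv-1\pmod8$, we rescale and apply a).
- If $d(L)$ is odd and $\not\equiv-1\pmod 8$, b) applied to $(L,4E)$ gives $4L\cdot E=0$.
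- If $d\equiv0\pmod4$, b) applied to $(L,E)$ gives $4L\cdot E=0$.
- Up to symmetry there remains the case $d(L)\equiv2$, $d(E)\equiv0\pmod4$. Then c) applied to $(2L,E)$ gives $4L\cdot E=0$. ∎

We now prepare the proof of Proposition 1. A vector bundle $V$ on $X$ is *spherical* if $\operatorname{End}(V)=k$ and $\operatorname{Ext}^1(V,V)=0$; it then satisfies (1) by Riemann–Roch. We denote by $V^{[n]}$ the tautological bundle on the Hilbert scheme $X^{[n]}$. Segre classes are defined by $s(F)=c(F^\vee)^{-1}$.

**Lemma 2.–** *Let $V$ be a spherical bundle of rank $\rho\ge2$ whose determinant $L$ is ample, of divisibility $\delta\le2$. Put $r=\rho+1$, and assume that $\chi(V)=rn$ with $n\ge 1$. Then $s_{n+1}(V^{[n]})=0$ in $CH(X^{[n]})$.*

For a complex surface with $\operatorname{Pic}(X)=\mathbf ZL$, this is proved by Marian, Oprea and Pandharipande [MOP, 2.2], following Voisin [V] and a lemma of Yoshioka; we adapt their argument. The reduction to Picard number $1$ by deforming a spherical bundle is used in [H].

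*Proof*: Assume first that $k$ is algebraically closed of characteristic $0$ and that $\operatorname{Pic}(X)$ is generated by $L_0=L/\delta$. We measure degrees in multiples of $L_0$. A spherical bundle on such a surface is stable [Mu, 3.14]. It is slope-stable, since $\rho$ is prime to $\delta$ by (1).

We claim that $H^1(V\otimes\mathcal I_Z)=0$ for all $Z\in X^{[n]}$. Otherwise there is a non-split extension
$$0\to V^\vee\to \mathcal E\to\mathcal I_Z\to0 ,$$
whose Mukai vector $v$ satisfies $v^2=-2+(2n-2)-2(\chi(V)-\rho n)=-4$. Thus $\mathcal E$ is not simple, so it has a saturated subsheaf $F$ with $0<\operatorname{rk}F<r$ and slope $\geq-\delta/r$. For any such $F$, put $F'=F\cap V^\vee$. Then $\deg F\le\deg F'$ and $\operatorname{rk}F\le\operatorname{rk}F'+1$.

If $\deg F\ge0$, then $F'=0$, and $F$ is a subsheaf of finite colength of $\mathcal I_Z$ over which the extension splits. This is impossible, because $\operatorname{Ext}^1(\mathcal I_Z/F,V^\vee)=0$.

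Hence $\delta=2$, $r$ is even, $\deg F=-1$ and $\operatorname{rk}F\ge r/2\geq 2$. Then $F'$ is nonzero, of degree $-1$. The stability of $V^\vee$ gives $\operatorname{rk}F'<\rho/2$, so $\operatorname{rk}F=r/2$. It follows that $\mathcal E$ is slope-semistable, and that $F$ and $\mathcal E/F$ are stable, with the same rank and determinant. Their Mukai vectors satisfy $v_i^2\ge-2$ and $v_1^2+v_2^2=\frac12v^2=-2$, whence $v_1^2-v_2^2=\pm2$. But this difference is a multiple of $r\ge4$. This proves the claim.

Consequently $H^1(V)=0$, and $H^2(V)=0$ by stability. The evaluation map $H^0(V)\otimes\mathcal O\to V^{[n]}$ is surjective, with kernel of rank $\chi(V)-\rho n=n$. So $s_{n+1}(V^{[n]})=0$.

For the general case, let $\mathcal M$ be the stack of primitively polarized K3 surfaces of degree $(L_0.L_0)$. It is a Deligne–Mumford stack of finite type [Ri], flat over $\mathbf Z$ [D]. It is also regular. In odd characteristic this is due to Ogus [O, 2.2]; here is an argument valid in any characteristic $q>0$.

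By [D] the deformation ring of $(\bar X,L_0)$ is $W(\bar k)[[t_1,\dots,t_{20}]]/(f)$. Suppose that $f$ lies in the square of the maximal ideal. Then $L_0$ extends to all first order deformations, so its class in $H^1(\Omega^1)$ is zero by Serre duality. Moreover $(\bar X,L_0)$ lifts to $W_2(\bar k)$. Denote Frobenius twists by a prime. The Deligne–Illusie map $H^1(\bar X',\Omega^1)\to H^2_{\rm dR}(\bar X)$ attached to this lifting [DI] sends the Hodge class of $L_0'$ to the de Rham class of $L_0$. Indeed, let $(f_{ij})$ be a cocycle for the lifted bundle, let $F_i$ be local liftings of Frobenius, and write $F_i^*f'_{ij}=f_{ij}^q(1+qg_{ij})$; the two Čech cocycles differ by the total differential of $(g_{ij})$. So the de Rham class of $L_0$ vanishes. This contradicts the injectivity of $\operatorname{Pic}(\bar X)/q\to H^2_{\rm dR}(\bar X)$, which follows from $H^0(\Omega^1)=H^1(\mathcal O)=0$ (see [O, 1.4]).

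Lift the point $(X,L_0)\in\mathcal M(k)$ to a smooth chart, enlarge the residue field of the local ring to $k$, and complete. We get a polarized K3 surface over a complete regular local ring $A$, flat over $\mathcal M$, with closed fibre $X$. Its geometric generic fibre has characteristic $0$ and Picard group $\mathbf ZL_0$.

The line bundle $L$ extends to this family, since $\operatorname{Br}(A)=\operatorname{Br}(k)$. So does $V$: the trace $\operatorname{Ext}^2(V,V)\to H^2(\mathcal O_X)$ is bijective, and carries the successive obstructions for $V$ to those for $L$. The extended bundle is spherical on the generic fibre by semicontinuity. There the evaluation map is surjective with kernel of rank $n$, as this can be checked over an algebraic closure. So $s_{n+1}(V^{[n]})$ vanishes over the fraction field of $A$. Since $A$ is regular, successive specializations [F, 20.3] along a regular system of parameters give the result over $k$. ∎

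Given $\rho$, $r=\rho+1$ and $b\ge1$, let $c(\ell,w)$ be the coefficient of $z^b$ in
$$(1+z)^{\ell-rw-\rho b-1}(1+rz)^{w+1}.$$
This is an integer-valued polynomial in $\ell$ and $w$. For an integer $w$ with $0\le w<b$ we have
$$c(\rho b+rw,\,w)=\pm\rho^{w+1},\qquad c(rb+\rho w,\,w)=r^{w+1}.\tag{2}$$
Indeed, in the first case the series is $P(z)/(1+z)$ with $\deg P\le b$, and the coefficient is $(-1)^bP(-1)$. In the second case it is a polynomial of degree $b$.

**Lemma 3.–** *Let $V$ be a vector bundle of rank $\rho$ and determinant $L$ such that $s_{b+2}(V^{[b+1]})=0$. Let $C\subset X$ be a smooth geometrically connected curve of genus $g\ge3$, with class $W\in\Lambda$. Then*
$$c\big((L.W),d(W)\big)\,s_2(V)\ \in\ \mathbf Z\,L\cdot W+\mathbf Z\,W^2\quad\text{in } CH_0(X).$$

*Proof*: Let $C^{(b)}$ be the symmetric product and $\mathcal D\subset C\times C^{(b)}$ the universal divisor, which is smooth. Let $B=\mathbf P(\mathcal I_{\mathcal D})$ be the blowing up of $X\times C^{(b)}$ along $\mathcal D$, with exceptional divisor $\tilde{\mathcal D}$. A point of $B$ is a quotient of length $1$ of the ideal in $\mathcal O_X$ of a divisor of $C$. Taking the kernel defines a morphism $B\to X^{[b+1]}$, and the pull back of $V^{[b+1]}$ is an extension of $V^{[b]}$ by $V(-\tilde{\mathcal D})$.

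Thus the component of codimension $b+2$ of $s(V^{[b]})\,s(V(-\tilde{\mathcal D}))$ is zero. Separate the terms containing $\tilde{\mathcal D}$ and push down to $X$. We get
$$c\,s_2(V)+i_*\theta=0,\qquad c=\int_{C^{(b)}}s_b(V^{[b]}),$$
where $i:C\to X$ is the inclusion and $\theta\in\operatorname{Pic}(C)$.

The normal bundle of $\mathcal D$ in $X\times C^{(b)}$ is an extension of $K_C$ by $\mathcal O_{\mathcal D}(\mathcal D)$. Hence $\theta$ is the direct image under $\mathcal D\to C$ of a universal integral polynomial in the Chern classes of these two line bundles, of $V_{|C}$ and of $V^{[b]}$. In $K_0(C)$ we have $V_{|C}=(\rho-1)\mathcal O+M$, with $M=L_{|C}$. So $\theta=\theta(C,M)$ is defined for any curve of genus $g$ with a line bundle, compatibly with field extension and specialization.

We claim that $\theta(C,M)\in\mathbf ZM+\mathbf ZK_C$. The stack of pairs $(C,M)$ is smooth over $\mathbf Z$, so by specialization we may assume that $C$ is the generic curve in characteristic $0$. The map $M\mapsto\theta(C,M)$ is a morphism from a component of the Picard scheme to the Picard scheme. The generic Jacobian has geometric endomorphism ring $\mathbf Z$, so this morphism has the form $M\mapsto\alpha M+\gamma$, where $\alpha\in\mathbf Z$ and $\gamma$ is a rational point of the Picard scheme. By the strong Franchetta theorem [Me], such a point is a multiple of $K_C$. This proves the claim, and gives $i_*\theta\in\mathbf Z\,L\cdot W+\mathbf Z\,W^2$.

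The integer $c$ may likewise be computed over $\mathbf C$. Put $\ell=(L.W)$ and $w=d(W)=g-1$. Let $\eta$ be the class of $C^{(b-1)}$ in $C^{(b)}$, and $\Theta$ the pull back of the theta divisor. By [ACGH, VIII.2.5],
$$s(V^{[b]})=(1+\eta)^{\ell-\rho w-\rho b}\exp\frac{\rho\,\Theta}{1+\eta}.$$
Since $\int\eta^{b-j}\Theta^j/j!=\binom gj$, the number $c$ is the coefficient of $z^b$ in $(1+z)^{\ell-\rho w-\rho b}\big(1+\frac{\rho z}{1+z}\big)^{g}$, which is $c(\ell,w)$. ∎

The plan is to take $W$ highly divisible by $p$ while keeping $c$ prime to $p$. For this we need enough bundles satisfying Lemma 2.

**Lemma 4.–** *Assume $\varepsilon\le2$, and let $y\in S$ have rank $1$ and $c_1(y)=0$. There are an ample class $H\in\Lambda$ and a sequence of spherical bundles $V_\nu$ such that:*

a) *$V_\nu$ has a class $x_\nu\in\Gamma$, and $x_\nu$ tends to $\sigma(ye^{-H})$ in $\Gamma_p$;*

b) *$V_\nu$ satisfies the hypotheses of Lemma 2 with $n=b_\nu+1$, where $b_\nu$ tends to $+\infty$ in $\mathbf R$ and to $0$ in $\mathbf Z_p$.*

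*Proof*: We use twice the following fact.

$(*)$ *Every coset of $M\Lambda$ in $\Lambda$ ($M\geq 1$) contains ample classes of arbitrarily large square which are not divisible in $\Lambda$ by any prime $q\nmid M$.*

To see this, take a basis of $\Lambda$ whose first vector $h$ is ample, and an element of the coset with second coordinate $a\ne0$. Add $tMh$, with $t$ large and chosen so that the first coordinate is prime to all the primes $q\nmid M$ dividing $a$.

By the theory of elementary divisors, $\Lambda$ contains a class of divisibility $\varepsilon$. The index of $\Lambda$ in its saturation divides $\operatorname{disc}\Lambda$, so $(*)$ with $M=|\operatorname{disc}\Lambda|$ gives an ample class $H$ of divisibility $\varepsilon$. Put $\rho_0=d(H)+1$ and $r_0=\rho_0+1$. Let $N$ be the product of the primes dividing $2p\,\rho_0r_0\operatorname{disc}\Lambda$.

Let $\hat S$ be the closure in $\prod_{q\mid N}\Gamma_q$ of the set of classes of spherical bundles. It is stable under twists by $\prod_{q\mid N}\Lambda_q$. It is also stable under $\sigma$. Indeed, let $Y$ be spherical, of class $x$. For $j\gg0$ the bundle $Y(N^jH)$ is globally generated without higher cohomology. The kernel of its evaluation map is spherical, being up to shift its image under the spherical twist by $\mathcal O_X$ [ST], and the class of this kernel tends to $\sigma(x)$.

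Since $\sigma$ fixes $1$, it follows that $\hat S$ contains the element $\hat y$ with component $y$ at $p$ and $1$ elsewhere. So it contains $\hat x=\sigma(\hat ye^{-H})$, which has rank $\rho_0$, first Chern class $H$ and $\tau=1$.

Let $\nu$ be large, and let $U$ be a spherical bundle whose class is congruent to $\hat x$ modulo $N^\nu$. Its rank $\rho$ is $\ge2$, because $\rho_0\neq 1$. Put $r=\rho+1$. We take $V_\nu=U(D)$ with $D\in N^\nu\Lambda$, which ensures a). Write $L=c_1(U)+\rho D$ and $\tau=\tau(V_\nu)$. As $\chi(V_\nu)=r+\tau-1$, we want $r\mid\tau-1$.

At the primes dividing $N$ this is automatic, since $\tau\equiv1 \pmod{N^\nu}$ and $r$ has the same valuations as $r_0$. Let $q^a\mid r$ with $q\nmid N$. By (1), the condition at $q$ is $d(L)\equiv-2\pmod{q^a}$. It can be met by a congruence on $D$, because $\rho$ is prime to $q$, the prime $q$ is odd, and $\Lambda_q$ is unimodular of rank $\ge2$.

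So $r\mid\tau-1$ for all $L$ in a certain coset of $\rho rN^\nu\Lambda$. In this coset, a prime $q\nmid N$ which divides $\rho r$ does not divide $L$, since $d(L)\equiv-1$ or $-2\pmod q$. At the primes dividing $N$, the class $L$ has the same divisibility as $H$. By $(*)$ we can therefore take $L$ ample, of divisibility $\varepsilon$, with $b_\nu=(\tau-1)/r\geq\nu$. Finally $b_\nu\to0$ in $\mathbf Z_p$, because $\tau\to1$ and $r\to r_0\neq 0$. ∎

*Proof of Proposition 1*: Replacing $k$ by $k(t)$ changes neither $\Lambda$ nor $R(X)$, so we may assume that $k$ is infinite. Twisting an element of rank $1$ does not change $c_2$, so we may assume that $c_1(y)=0$.

Take $H$ and $V_\nu$ as in Lemma 4. Let $\rho_\nu$ and $L_\nu$ be the rank and determinant of $V_\nu$, and put $r_\nu=\rho_\nu+1$. Then $L_\nu\to H$ in $\Lambda_p$. Moreover $s_2(V_\nu)$ tends in $R(X)_p$ to the image of
$$s_2(\sigma(ye^{-H}))=c_2(ye^{-H})=c_2(y).$$
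Since $R(X)$ is finitely generated, it suffices to prove that for each $j$ we have $s_2(V_\nu)\in p^jR(X)_p$ for large $\nu$.

The integers $\rho_\nu$ and $r_\nu$ tend in $\mathbf Z_p$ to the consecutive positive integers $d(H)+1$ and $d(H)+2$. Call these two sequences $m_\nu,m'_\nu$ and their limits $m,m'$, in an order such that $p\nmid m$.

There is a class $W_0\in p^j\Lambda_p$, not proportional to $H$, with $(H.W_0)=m'd(W_0)$. Indeed, take $P\in\Lambda_p$ close to a non-isotropic vector of $H^\perp$, with $(H.P)\ne0$, and put
$$W_0=\frac{(H.P)}{m'\,d(P)}\,P.$$
The map $W\mapsto((H.W),d(W))$ is a submersion at $W_0$. By Hensel's lemma there is an open neighbourhood $\Omega$ of $(m'd(W_0),d(W_0))$ in $\mathbf Z_p^2$ which, for all large $\nu$, lies in the image of $p^j\Lambda_p$ under $W\mapsto((L_\nu.W),d(W))$.

Fix an integer $w\ge0$ with $(m'w,w)\in\Omega$. For large $\nu$ we have both
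$$w<b_\nu\qquad\text{and}\qquad(m_\nu b_\nu+m'_\nu w,\ w)\in\Omega,$$
since $b_\nu$ tends to $+\infty$ in $\mathbf R$ and to $0$ in $\mathbf Z_p$. Fix such a $\nu$, and let $c$ be the polynomial attached to $\rho_\nu$ and $b_\nu$. By (2), there is $W\in p^j\Lambda_p$ for which
$$c\big((L_\nu.W),d(W)\big)=\pm m_\nu^{w+1},$$
a $p$-adic unit. By continuity there is a very ample $W\in p^j\Lambda$, with $d(W)\ge2$, for which this number is still a unit. Apply Lemmas 2 and 3 to $V_\nu$ and a smooth curve in $|W|$. We get
$$s_2(V_\nu)\in\mathbf Z_p\,L_\nu\cdot W+\mathbf Z_p\,W^2\subset p^jR(X)_p.\qquad ∎$$

**Remarks.–** 1) The proof does not use [B]. Over $\mathbf C$ it gives back Beauville's theorem, because $CH_0(X)$ is then torsion free [R].

2) Since $\Lambda$ has rank at most $22$, the order of $T(X)$ is bounded by an absolute constant.

The next result shows that the integer $12$ cannot be lowered, and so completes the proof of the Theorem. We denote by $\Phi_m$ the $m$-th cyclotomic polynomial.

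**Proposition 2.–** *Put $u=t^2-5$. Let $X_3$ and $X_4$ be the elliptic K3 surfaces over $\mathbf Q$ given by*
$$X_3:\ y^2+uxy+vy=x^3,\quad v=2\Phi_7(t);\qquad\quad X_4:\ y^2+uxy-uvy=x^3-vx^2,\quad v=-2\Phi_5(t).$$
*Then $T(X_n)$ contains an element of order $n$.*

*Proof*: The discriminants are $v^3(u^3-27v)$ and $u^2v^4(u^2+16v)$. They have degree $24$, and are prime to the respective invariants $c_4=u(u^3-24v)$ and $c_4=u^4+16u^2v+16v^2$. So the minimal resolutions $X_n$ of the Weierstrass models are K3 surfaces, with a smooth fibre at $t=\infty$.

Let $O$ be the zero section, $P$ the section $x=y=0$, and $F$ the fibre $t=0$. The cycle $F\cdot(P-O)=P(0)-O(0)$ lies in $T(X_n)$. We show that its order is divisible by $n$, by pairing it with a Brauer class.

Let $K$ be the cubic subfield of $\mathbf Q(\zeta_7)$ if $n=3$, and $\mathbf Q(\zeta_5)$ if $n=4$. Let $\psi$ be a faithful character of $\operatorname{Gal}(K/\mathbf Q)\cong\mathbf Z/n$. Put $f=y$ if $n=3$, and $f=x^2-uy=y^2/(x-v)$ if $n=4$. Let $\alpha$ be the class of the cyclic algebra $(\psi,f)$ over $\mathbf Q(X_n)$. Its residue along a prime divisor $Z$ is the restriction of $\operatorname{ord}_Z(f)\,\psi$ to $\mathbf Q(Z)$.

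The divisor of $f$ is $nP-nO-2nF_\infty$, plus exceptional curves over the singular points of the Weierstrass model which lie on $P$. These points lie over $v=0$ and, if $n=4$, over $u=0$.

- Over $v=0$ the function fields of the exceptional curves contain $K$, so the residues vanish.
- Over $u=0$, for $n=4$, we have an ordinary double point, with tangent cone $y^2-vuy+vx^2=0$ in the coordinates $(u,x,y)$. The function $f$ has order $2$ along the exceptional conic, whose function field contains $\mathbf Q(\sqrt5)$. As $2\psi$ is trivial over this field, the residue vanishes.

Hence $\alpha\in\operatorname{Br}(X_n)$, and evaluation of $\alpha$ defines a homomorphism $CH_0(X_n)\to\operatorname{Br}(\mathbf Q)$.

The function $f\cdot(x/y)^n$ equals $1$ along $O$, so $\alpha(O(0))=0$. Along $P$ the function $f/x^n$ equals $1/v$ if $n=3$, and $-1/(u^2v)$ if $n=4$. So $\alpha(P(0))$ is $-(\psi,2)$, resp. $-(\psi,50)$. The prime $2$ is inert in $K$, so this class has a local invariant of order $n$ at $2$. ∎

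In the other direction, Lemma 1 a) says that $p$-adic classes of square $-2$ behave like rational curves. When there are enough of them, the argument of [B] applies unchanged.

**Proposition 3.–** *The group $R(X)$ is infinite cyclic in the following cases:*

a) *the intersection form of $\operatorname{Pic}(X)$ has rank $\ge5$ modulo $2$ and modulo $3$;*

b) *$\operatorname{char}k\ne2,3$, $X$ has a rational point, and $\operatorname{Pic}(X)$ has rank $\ge14$.*

*Proof*: a) Here $\varepsilon=1$. By the Theorem it suffices to show that $T(X)_p=0$ for $p=2,3$. The lattice $\Lambda_p$ is the orthogonal sum of two hyperbolic planes, with standard bases $(e,f)$ and $(e',f')$, and of a lattice $\Lambda'$ whose form is nonzero modulo $p$.

Put $A_0=e-f$ and $\xi=A_0\cdot f$. Let $G$ be the submodule of those $A\in\Lambda_p$ such that $A\cdot D=(A.D)\,\xi$ for all $D\in\Lambda_p$. By Lemma 1 a), $G$ contains $A_0$, and then every $A$ with $d(A)=-1$ and $(A.A_0)=1$. In particular it contains
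$$A(M)=f+M+e'-(1+d(M))f'\qquad(M\in\Lambda').$$
Since $A(M+M')-A(M)-A(M')+A(0)=-(M.M')f'$, we get $f'\in G$, and by symmetry $e'\in G$. Then $G$ contains $f$, $\Lambda'$ and $e$. So $G=\Lambda_p$, which means that $T(X)_p=0$.

b) As $X$ has a rational point, $\Lambda$ is saturated in $\operatorname{Pic}(\bar X)$. So for $p=2,3$ the space $\Lambda/p\Lambda$ embeds in $H^2(\bar X,\mu_p)$, which is nondegenerate of dimension $22$. The rank of the form modulo $p$ is therefore at least $2\operatorname{rk}\Lambda-22\ge6$, and a) applies. ∎

We have not treated the class $c_2(X)$. In view of [BV] and of the Theorem, it is natural to ask whether $24\,D\cdot E=(D.E)\,c_2(X)$ holds in $CH_0(X)$ over every field. The relations used above do not involve the tangent bundle, and we leave this question open.
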